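\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb E}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Refined and Two-Parameter Sharp Tilting Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that positive semidefinite matrices $A,B$ satisfy
\[
\Tr\!\left[A\,\D\log[A^\alpha+B^\alpha](B^\alpha)\right]
\le s^s(1-s)^{1-s}\Tr[A^{1-\alpha s}B^{\alpha s}]
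\]
whenever $0<\alpha\le1$ and $\min\{\frac{1-\alpha}{2\alpha},\frac12\}\le s\le1$.
Cheng and Liu proved the case $s=\frac{1-\alpha}{\alpha}$, $\alpha\ge\frac12$.
The inequality is false for $\alpha>1$ and $0<s<1$, and also for $0<s<c_0(1-\alpha)$ with an absolute constant $c_0>0$.
For $\alpha\ge\frac12$ we replace its right side by a smaller Nussbaum--Szko\l a sum.
This gains a factor $n^{-1/2}$ in the Burnashev--Holevo random coding bound for nondegenerate channels.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D f[X](H)$ for the Fr\'echet derivative of $f$ at $X>0$ in the direction $H$, and $\D_\sigma[X]$ when $f(x)=x^\sigma$.
Matrices carry the inner product $\ip HK=\Tr[H^*K]$, a scalar added to a matrix stands for a multiple of $I$, and $A^0$ is the support projection of $A$.
Put $c_s=s^s(1-s)^{1-s}$, with $c_0=c_1=1$ in this notation. To avoid a clash, the absolute constant of the abstract is called $c_*$ below.
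For $A,B\ge0$ and $\alpha>0$, the logarithmic and symmetric quotients give the traces
\[
L_\alpha=\Tr\!\left[A\,\D\log[A^\alpha+B^\alpha](B^\alpha)\right],\qquad
S_\alpha=\Tr\!\left[A(A^\alpha+B^\alpha)^{-1/2}B^\alpha(A^\alpha+B^\alpha)^{-1/2}\right],
\]
both computed on $\supp(A+B)$.
Fix spectral decompositions $A=\sum_ia_iP_i$ and $B=\sum_jb_jQ_j$ with rank-one projections, and set $\mu_{ij}=\Tr[P_iQ_j]$.
The Nussbaum--Szko\l a sum \cite{NS} of a function $f$ is
\[
N_\alpha[f]=\sum_{i:\,a_i>0}\sum_j a_i\,f(b_j^\alpha/a_i^\alpha)\,\mu_{ij}.
\]

The scalar inequality
\begin{equation}\label{eq:scalar}
\frac r{1+r}\le c_sr^s,\qquad r>0,\quad 0\le s\le1,
\end{equation}
shows that commuting matrices satisfy
\begin{equation}\label{eq:main}
L_\alpha\le c_s\Tr[A^{1-\alpha s}B^{\alpha s}]
\end{equation}
with no relation between $\alpha$ and $s$.
Cheng and Liu \cite{CL} proved \eqref{eq:main} for all $A,B\ge0$ on the curve $s=\frac{1-\alpha}\alpha$, $\frac12\le\alpha\le1$, sharpening the coefficient of \cite{CLpacking}.
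We strengthen their theorem in two ways.

First, the parameters can be decoupled. Theorem~\ref{thm:main} gives \eqref{eq:main}, with its optimal coefficient, for
\begin{equation}\label{eq:range}
0<\alpha\le1,\qquad \min\{\sigma,\tfrac12\}\le s\le1,\qquad\text{where }\sigma:=\frac{1-\alpha}{2\alpha}.
\end{equation}
Second, the right side can be lowered. For $\frac12\le\alpha\le1$ and $\sigma<s<1$, Theorem~\ref{thm:refined} provides an explicit operator monotone function $F$ with
\begin{equation}\label{eq:refined}
\max\{L_\alpha,S_\alpha\}\le N_\alpha[F]\le c_s\Tr[A^{1-\alpha s}B^{\alpha s}].
\end{equation}
For $A,B>0$ the second inequality is strict unless $sB^\alpha=(1-s)A^\alpha$, and $F(r)/r^s$ decays like a power at both $0$ and $\infty$.
The choice $s=2\sigma$ improves the theorem of \cite{CL} at every $\alpha\in(\frac12,1)$.

One would like \eqref{eq:main} for all $\alpha$ and $s$, but this is false.
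It fails for $\alpha>1$ and $0<s<1$, and for $0<s<c_*(1-\alpha)$ (Proposition~\ref{prop:fail}).
So the range $\alpha\le1$ is exact for each $s\in[\frac12,1)$.
Since \eqref{eq:range} contains every $s\ge1-\alpha$, its lower limit on $s$ is optimal up to an absolute factor.
We do not determine the exact boundary between $c_*(1-\alpha)$ and $\min\{\sigma,\frac12\}$, but we show that \eqref{eq:main} holds below \eqref{eq:range} once its right side is multiplied by $4$.

Two other results are close to ours, and both concern $\alpha=1$.
On that line \eqref{eq:main} already follows from the work of Beigi, Hirche and Tomamichel \cite{BHT}, who compare integral $f$-divergences with each other and with Petz divergences.
Cheng and Liu \cite{CLmultiple} bound the optimal binary testing error by twice a Nussbaum--Szko\l a sum.

For $\alpha\ge\frac12$ we keep the superoperator representation of \cite{CL} and its differentiation along $B^\alpha+u$.
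The new step is to lift a function other than a power. It rests on a determinant estimate and on a derivative estimate at half the exponent used in \cite{CL}.
For $\alpha\le\frac12$ we argue differently, bounding each diagonal entry of the quotient up to an error whose weighted sum is nonpositive.

Section~\ref{sec:average} contains the averaged estimate, and Section~\ref{sec:refined} deduces \eqref{eq:refined}.
Section~\ref{sec:small} completes the range \eqref{eq:range}, and Section~\ref{sec:outside} examines the remaining parameters.
Section~\ref{sec:consequences} treats channel coding and infinite dimensions.

\section{An averaged estimate beyond powers}\label{sec:average}

From now on,
\[
X=A^\alpha,\quad Y=B^\alpha,\quad x_i=a_i^\alpha,\quad y_j=b_j^\alpha,\quad p=1/\alpha=1+2\sigma,\quad P_i=e_ie_i^*.
\]
In this section $A,B>0$. As in \cite{CL}, let $\mathcal L_v(X)(H)=(1-v)XH+vHX$ and
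\[
\Gamma_{v,Y\mid X}=\mathcal L_v(X)^{-1/2}\mathcal L_v(Y)\mathcal L_v(X)^{-1/2},\qquad
I_\alpha[f]=\int_0^1\ip{\sqrt A}{f(\Gamma_{v,Y\mid X})(\sqrt A)}\dd v .
\]
Both quotients are controlled by one quantity \cite[Sections~3 and~4]{CL}:
\begin{equation}\label{eq:common}
\max\{L_\alpha,S_\alpha\}\le E_\alpha:=\Tr A-\ip{X^{1+\sigma}}{\D\log[X+Y](X^{1+\sigma})}
=I_\alpha\Bigl[\frac r{1+r}\Bigr].
\end{equation}
We recall the argument, since we need it for every $\alpha>0$. Let $Z=X+Y$ and $R_t=(Z+t)^{-1}$, so that $\D\log[Z](H)=\int_0^\infty R_tHR_t\dd t$ and $\D\log[Z](Z)=I$.
The numbers $k_{il}=\int_0^\infty|\ip{e_i}{R_te_l}|^2\dd t$ are nonnegative and symmetric. By the arithmetic--geometric mean inequality,
\begin{equation}\label{eq:kil}
\Tr A-L_\alpha=\sum_{i,l}k_{il}x_i^px_l\ge\sum_{i,l}k_{il}(x_ix_l)^{1+\sigma}=\Tr A-E_\alpha .
\end{equation}
In the same way $\Tr A-S_\alpha\ge\Tr[(X^{1+\sigma}Z^{-1/2})^2]$, which is at least $\Tr A-E_\alpha$ because the geometric mean is at most the logarithmic mean.
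The last equality in \eqref{eq:common} follows from $\D\log[Z]=\int_0^1\mathcal L_v(Z)^{-1}\dd v$ and $\mathcal L_v(X)^{1/2}(\sqrt A)=X^{1+\sigma}$.

We use three lemmas. The first is quoted, and the other two are proved in Appendices~\ref{app:det} and~\ref{app:endpoint}.

\begin{lemm}[{Derivative identity \cite[Lemma~1]{CL}}]\label{lem:identity}
For $X,Y>0$, $\sigma\in\mathbb R$, $f\in C^1(0,\infty)$ and $u\ge0$,
\[
\frac{\mathrm d}{\mathrm du}\int_0^1\ip{X^{1/2+\sigma}}{f(\Gamma_{v,Y+u\mid X})(X^{1/2+\sigma})}\dd v
=\ip{X^\sigma}{\D f[X^{-1/2}(Y+u)X^{-1/2}](X^\sigma)}.
\]
\end{lemm}

\begin{lemm}[Weighted determinant estimate]\label{lem:det}
For $X,Y>0$ and every nondecreasing function $w\ge0$,
\[
\int_0^1\Tr\!\left[w(X)X(Y+zX)^{-1}\right]\dd z\ge\sum_{i,j}\mu_{ij}\int_0^1\frac{w(x_i)x_i}{y_j+zx_i}\dd z .
\]
\end{lemm}

\begin{lemm}[Endpoint derivative estimate]\label{lem:endpoint}
For $X,Y>0$ and $0<\sigma\le\frac12$,
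\[
\ip{X^\sigma}{\D_\sigma[X^{-1/2}YX^{-1/2}](X^\sigma)}\ge\sigma\Tr[X^{1+\sigma}Y^{\sigma-1}].
\]
\end{lemm}

The function to be lifted is
\begin{equation}\label{eq:f}
f_\sigma(r)=\int_0^r\!\!\int_0^1(u+z)^{\sigma-1}\dd z\dd u
=\begin{cases}
\dfrac{(1+r)^{1+\sigma}-1-r^{1+\sigma}}{\sigma(1+\sigma)},&0<\sigma\le\frac12,\\[6pt]
(1+r)\log(1+r)-r\log r,&\sigma=0.
\end{cases}
\end{equation}
For $\sigma>0$ it equals $\sigma^{-1}\int_0^1((r+z)^\sigma-z^\sigma)\dd z$. Hence it is operator monotone, and so is the limit $f_0$.

\begin{lemm}[Averaged estimate]\label{lem:average}
For $A,B>0$, $\frac12\le\alpha\le1$ and $\lambda>0$,
\[
I_\alpha[f_\sigma(\lambda\,\cdot)]\le N_\alpha[f_\sigma(\lambda\,\cdot)].
\]
\end{lemm}

\begin{proof}
Rescaling $Y$, we may take $\lambda=1$. For fixed $X,Y$ both sides are continuous in $\sigma$, so we may also take $\sigma>0$.
Let $g(u)$ be the left side minus the right side, with $Y+u$ in place of $Y$.
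Apply Lemma~\ref{lem:identity}, and then Lemma~\ref{lem:endpoint} to the pairs $X$, $Y+u+zX$ for $0\le z\le1$. This gives
\[
g'(u)\ge\int_0^1\Bigl(\Tr\!\left[X^{1+\sigma}(Y+u+zX)^{\sigma-1}\right]-\sum_{i,j}\mu_{ij}x_i^{1+\sigma}(y_j+u+zx_i)^{\sigma-1}\Bigr)\dd z .
\]
Insert $m^{\sigma-1}=\frac{\sin\pi\sigma}\pi\int_0^\infty t^{\sigma-1}(m+t)^{-1}\dd t$.
For each $t$, the integral over $z$ is nonnegative by Lemma~\ref{lem:det}, applied to $X$ and $Y+u+t$ with $w(x)=x^\sigma$. Thus $g'\ge0$.

The superoperator $\Gamma_{v,Y+u\mid X}$ lies between $u\mathcal L_v(X)^{-1}$ and $(u+\norm Y)\mathcal L_v(X)^{-1}$, and $\mathcal L_v(X)(P_i)=x_iP_i$.
Operator monotonicity of $f_\sigma$ therefore gives
\[
|g(u)|\le\sum_ia_i\Bigl(f_\sigma\Bigl(\frac{u+\norm Y}{x_i}\Bigr)-f_\sigma\Bigl(\frac u{x_i}\Bigr)\Bigr).
\]
This tends to $0$ as $u\to\infty$, because $f_\sigma'(r)\to0$. Hence $g(0)\le0$.
\end{proof}

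\section{The refined inequality for both quotients}\label{sec:refined}

For $0<s<1$ put $K=(1-s)/s$, the point of equality in \eqref{eq:scalar}. Note that $c_sK^s=1-s$.
A rescaled copy of $f_\sigma$ fits between the two sides of \eqref{eq:scalar}.

\begin{lemm}[An intermediate function]\label{lem:F}
Let $0\le\sigma\le\frac12$ and $\sigma<s<1$. There is a unique $\rho>0$ with $\rho f_\sigma'(\rho)=sf_\sigma(\rho)$. The operator monotone function
\begin{equation}\label{eq:F}
F(r)=(1-s)\,\frac{f_\sigma(\rho r/K)}{f_\sigma(\rho)}
\end{equation}
satisfies $r/(1+r)\le F(r)\le c_sr^s$, and the second inequality is strict for $r\notin\{0,K\}$.
Moreover, $F(r)\le Cr^s\min\{r^\eta,r^{-\eta}\}$ for some $C,\eta>0$.
\end{lemm}

\begin{proof}
Substituting $u=e^a$ and $z=e^b$ in \eqref{eq:f} gives
\[
f_\sigma(e^\xi)=\iint\mathbf 1_{\{a\le\xi,\ b\le0\}}\,e^{a+b}(e^a+e^b)^{\sigma-1}\dd a\dd b .
\]
The integrand is log-concave in $(\xi,a,b)$. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $\varphi(\xi)=\log f_\sigma(e^\xi)$ is concave.
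By \eqref{eq:f}, its slope tends to $1$ at $-\infty$ and to $\sigma$ at $+\infty$. Being analytic and not affine, it is strictly concave.
Thus $\varphi(\xi)-s\xi$ has a unique critical point $\log\rho$, is maximal there, and decreases at least linearly at both ends.
This proves $F(r)\le(1-s)(r/K)^s=c_sr^s$, its strictness, and the decay estimate.

Since $F$ is positive and operator monotone on $(0,\infty)$, the function $r/F(r)$ is operator monotone, hence concave \cite[Chapter~V]{Bhatia}.
At $r=K$ its value is $1+K$ and its derivative is $(1-s)/F(K)=1$. Therefore $r/F(r)\le1+r$.
\end{proof}

\begin{theo}[Refined tilting inequality]\label{thm:refined}
Let $A,B\ge0$, $\frac12\le\alpha\le1$ and $\sigma<s<1$, and let $F$ be given by \eqref{eq:F}. Then \eqref{eq:refined} holds.
If $A,B>0$, its second inequality is strict unless $B^\alpha=KA^\alpha$, and in that case $L_\alpha$, $S_\alpha$ and both bounds coincide.
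\end{theo}

\begin{proof}
For $A,B>0$, combine \eqref{eq:common} with Lemmas~\ref{lem:F} and~\ref{lem:average}:
\[
\max\{L_\alpha,S_\alpha\}\le I_\alpha\Bigl[\frac r{1+r}\Bigr]\le I_\alpha[F]\le N_\alpha[F]\le c_sN_\alpha[r^s]=c_s\Tr[A^{1-\alpha s}B^{\alpha s}].
\]
Equality in the last inequality forces $y_j=Kx_i$ whenever $P_iQ_j\ne0$, and then $Y-KX=\sum_{i,j}(y_j-Kx_i)P_iQ_j=0$.
Conversely, if $Y=KX$, every term equals $(1-s)\Tr A$.

For general $A,B\ge0$, work on $\supp(A+B)$ with $A+\varepsilon$ and $B+\varepsilon$, which have the same spectral projections, and let $\varepsilon\downarrow0$.
Both quotients converge because $X+Y$ is invertible on this space.
The sum converges because $aF(b^\alpha/a^\alpha)\le c_sa^{1-\alpha s}b^{\alpha s}$ extends continuously by zero to $a=0$.
\end{proof}

\section{Extension to small tilting powers}\label{sec:small}

Throughout this section $\frac12\le s<1$, so $K\le1$. Put
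\[
\beta=1-s,\qquad\theta=\beta(1+2\beta)\in(0,1],\qquad h(u)=\frac u{1-\beta u}.
\]
Let $U$ be uniform on $(0,1)$. Independently, let $V=1$ with probability $\theta$, and otherwise let $V$ have density $\beta v^{\beta-1}$ on $(0,1)$.
Since $1-\theta=(1-2\beta)(1+\beta)$, we have $\E V=2\beta$. Set $\Omega=UV$.
The following scalar facts are proved in Appendix~\ref{app:mixing}.

\begin{lemm}[The mixing law]\label{lem:mixing}
For all $r>0$,
\begin{equation}\label{eq:mix}
\beta\,\E\frac r{K(1-\Omega)+\Omega r}\le c_sr^s .
\end{equation}
There is a bounded nondecreasing function $\ell\ge0$ on $(0,1)$ such that, for measurable $\phi\ge0$,
\begin{equation}\label{eq:ell}
\E[h(U)\phi(\Omega)]=\int_0^1\phi(\omega)\ell(\omega)\frac{\mathrm d\omega}\omega .
\end{equation}
\end{lemm}

\begin{prop}[Weighted tilting inequality]\label{prop:weighted}
Let $X,Y>0$ and $\frac12\le s<1$. If $W\ge0$ and $W(x)/x^2$ is nondecreasing, then
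\[
\Tr\!\left[W(X)\,\D\log[X+Y](Y)\right]\le c_s\Tr[W(X)X^{-s}Y^s].
\]
\end{prop}

\begin{proof}
Let $T=\D\log[X+Y](Y)$, and fix a unit vector $e$ with $Xe=xe$.
With $\Delta_t=(X+t)^{-1/2}Y(X+t)^{-1/2}$ and $\psi(q)=q/(1+q)^2$, we have $R_tYR_t=(X+t)^{-1/2}\psi(\Delta_t)(X+t)^{-1/2}$. Hence
\begin{equation}\label{eq:diag}
\ip e{Te}=\int_0^\infty\ip e{\psi(\Delta_t)e}\frac{\mathrm dt}{x+t}.
\end{equation}
For $t>0$ set $q_0=Kx/(x+t)\in(0,1)$ and $u=x/(x+st)\in(0,1)$. Direct computation gives
\begin{equation}\label{eq:change}
\frac{2q_0}{1+q_0}=2\beta u,\qquad\psi(q_0)\frac{\mathrm dt}{x+t}=\beta\,|\mathrm du|,\qquad\frac1{x+t}=\frac{s\,h(u)}x .
\end{equation}
The tangent bound $(1+q)^2\ge(1+q_0)(1-q_0+2q)$, followed by Jensen's inequality with $\E V=2\beta$, shows that for $q>0$,
\begin{equation}\label{eq:tangent}
\psi(q)\le\psi(q_0)\frac q{q_0+2\beta u(q-q_0)}\le\psi(q_0)\,\E\frac q{q_0+uV(q-q_0)} .
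\end{equation}

We next estimate one term of this average. For $0<\omega<1$, put $\gamma=Kx(1-\omega)/\omega$ and $z=\gamma/(x+t)$. Then
\[
\frac q{q_0+\omega(q-q_0)}=\frac1\omega\,\frac q{q+z},\qquad
\ip e{\Delta_t(\Delta_t+z)^{-1}e}=1-\gamma\ip e{M^{-1}e},
\]
where $M=Y+z(X+t)=Y+\gamma+z(X-x)>0$.
Take $\xi=(Y+\gamma)^{-1}e$ in the inequality $\ip e{M^{-1}e}\ge2\operatorname{Re}\ip\xi e-\ip\xi{M\xi}$ to obtain
\begin{equation}\label{eq:test}
\ip e{\Delta_t(\Delta_t+z)^{-1}e}\le\ip e{Y(Y+\gamma)^{-1}e}+\frac{\Phi_e(\gamma)}{x+t},
\qquad\Phi_e(\gamma):=\gamma^2\ip\xi{(X-x)\xi}.
\end{equation}
Because $(X-x)e=0$, we can also write
\[
\Phi_e(\gamma)=\ip{H_\gamma e}{(X-x)H_\gamma e},\qquad H_\gamma=Y(Y+\gamma)^{-1}.
\]
In particular $\Phi_e(\gamma)=O((1+\gamma)^{-2})$, so the integrals below converge absolutely.

Insert \eqref{eq:tangent} and \eqref{eq:test} into \eqref{eq:diag}. By \eqref{eq:change}, the integral over $t$ becomes an expectation over $U$:
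\[
\ip e{Te}\le\beta\,\E\ip e{Y\bigl(Kx(1-\Omega)+\Omega Y\bigr)^{-1}e}
+\frac{\beta s}x\,\E\Bigl[\frac{h(U)}\Omega\,\Phi_e\Bigl(\frac{Kx(1-\Omega)}\Omega\Bigr)\Bigr].
\]
Apply \eqref{eq:mix} to the first term. In the second, use \eqref{eq:ell} and $|\mathrm d\omega|/\omega^2=\mathrm d\gamma/(Kx)$. The result is
\begin{equation}\label{eq:entry}
\ip e{Te}\le c_sx^{-s}\ip e{Y^se}+\frac{s^2}{x^2}\int_0^\infty\ell\Bigl(\frac{Kx}{Kx+\gamma}\Bigr)\Phi_e(\gamma)\dd\gamma .
\end{equation}

Now take $e=e_i$, multiply by $W(x_i)$, and sum. For fixed $\gamma$, the numbers
$w_i=W(x_i)x_i^{-2}\ell\bigl(Kx_i/(Kx_i+\gamma)\bigr)$ are nondecreasing in $x_i$.
The matrix $H_\gamma$ is Hermitian and does not depend on $i$, so
\[
\sum_iw_i\Phi_{e_i}(\gamma)=\sum_{i,l}w_i(x_l-x_i)|\ip{e_l}{H_\gamma e_i}|^2
=-\frac12\sum_{i,l}(w_i-w_l)(x_i-x_l)|\ip{e_l}{H_\gamma e_i}|^2\le0 .
\]
The integral terms in \eqref{eq:entry} can therefore be dropped from the sum.
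\end{proof}

\begin{theo}[Two-parameter sharp tilting inequality]\label{thm:main}
For all matrices $A,B\ge0$ and all $(\alpha,s)$ in \eqref{eq:range},
\[
\Tr\!\left[A\,\D\log[A^\alpha+B^\alpha](B^\alpha)\right]\le s^s(1-s)^{1-s}\Tr[A^{1-\alpha s}B^{\alpha s}],
\]
and the coefficient cannot be reduced. For $\alpha\ge\frac12$, the same bound holds for $S_\alpha$.
\end{theo}

\begin{proof}
For $\alpha\ge\frac12$ and $\sigma<s<1$, use Theorem~\ref{thm:refined}.
For $\alpha\le\frac12$ and $\frac12\le s<1$, we have $p\ge2$, so Proposition~\ref{prop:weighted} applies with $W(x)=x^p$. Singular matrices are then handled as in the proof of Theorem~\ref{thm:refined}.
The remaining values $s=\sigma$ and $s=1$ are limits in $s$ for fixed $A,B$.
Optimality is already visible for scalars, since $c_s=\sup_{r>0}r^{1-s}/(1+r)$.
\end{proof}

\section{Outside the range}\label{sec:outside}

\subsection{Failure of the sharp coefficient}

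\begin{prop}[Counterexamples]\label{prop:fail}
\leavevmode
\begin{enumerate}
\item[(i)] If $\alpha>1$ and $0<s<1$, then \eqref{eq:main} fails for some $2\times2$ matrices $A>0$, $B\ge0$.
\item[(ii)] There is an absolute constant $c_*>0$ such that, if $0<\alpha<1$ and $0<s<c_*(1-\alpha)$, then \eqref{eq:main} fails for some $3\times3$ matrices $A,B\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
We specify $X,Y$ and take $A=X^p$, $B=Y^p$. Let $e_0,e_1,e_2$ be the standard basis, and put
\[
x\ge1,\qquad g=\sqrt x\,e_0+e_1,\qquad\kappa=1+K=1/s,\qquad T=\D\log[X+Y](Y).
\]
Splitting the integral at $t=\kappa x$ gives
\begin{equation}\label{eq:logint}
\int_0^\infty\frac{\mathrm dt}{(1+t)(\kappa+t/x)^2}\le s^2\Lambda_x,\qquad\Lambda_x:=1+\log(1+x/s).
\end{equation}
In both examples $Y$ is $Kgg^*$ plus a matrix that annihilates $e_0$ and $e_1$. Hence
\begin{equation}\label{eq:top}
c_sx^{-s}\ip{e_0}{Y^se_0}=(1-s)\Bigl(\frac x{x+1}\Bigr)^{1-s}\le1-s-\frac{(1-s)^2}{x+1}.
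\end{equation}

(i) Let $X=\operatorname{diag}(x,1)$ and $Y=Kgg^*$. Then $T=K\int_0^\infty R_tgg^*R_t\dd t$, where
\[
R_tg=\frac{(X+t)^{-1}g}{1+Kx/(x+t)+K/(1+t)} .
\]
The denominator is at most $1+2K$, so $T_{11}\ge K/(1+2K)^2$.
Using $(a+b)^{-2}\ge a^{-2}-2ba^{-3}$ and \eqref{eq:logint}, we also get
\[
T_{00}\ge\int_0^\infty\frac{Kx\dd t}{(\kappa x+t)^2\,(1+K/(1+t))^2}\ge1-s-\frac{2\Lambda_x}x .
\]
By \eqref{eq:top}, the left side of \eqref{eq:main} exceeds the right side by at least
\[
\frac K{(1+2K)^2}-2x^{p-1}\Lambda_x-(1-s)(x+1)^{s-1}.
\]
Since $p<1$ and $s<1$, this is positive for large $x$.

(ii) Assume $s\le\frac12$. With $w=(e_1+e_2)/\sqrt2$, let
\[
X=xe_0e_0^*+ww^*,\qquad Y=Kgg^*+e_2e_2^* .
\]
On the span of $e_1,e_2$, define
\[
C=ww^*+e_2e_2^*,\qquad m=\ip{e_1}{(C+t)^{-1}e_1}\le\frac1t,\qquad n=\ip w{(C+t)^{-1}e_1},\qquad q=\frac K{1+Km}.
\]
Block inversion gives
\[
R_te_0=\frac{e_0-\sqrt x\,q\,(C+t)^{-1}e_1}{x+t+xq}.
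\]
Write $a=1+q+t/x$ and $b=\kappa+t/x$. Since $I-T=\int_0^\infty R_tXR_t\dd t$, we find
\[
x(1-T_{00})=\int_0^\infty\frac{1+q^2n^2}{a^2}\dd t,\qquad sx=\int_0^\infty\frac{\mathrm dt}{b^2}.
\]
We have $b-a=Kqm$, $K\le b$ and $q/a\le1/(1+m)$. Therefore
\[
\frac{1+q^2n^2}{a^2}-\frac1{b^2}
=\frac{q^2n^2}{a^2}+\frac{(b-a)^2}{a^2b^2}+\frac{2(b-a)}{ab^2}
\le\frac{m^2+n^2}{(1+m)^2}+\frac{2K}{(1+t)b^2}.
\]
Together with \eqref{eq:logint}, this yields
\begin{equation}\label{eq:T00}
T_{00}\ge1-s-\frac{J+2s\Lambda_x}x,\qquad J:=\int_0^\infty\frac{m^2+n^2}{(1+m)^2}\dd t .
\end{equation}

The absolute constant $J$ is less than $1$. To see this, let $C'=e_1e_1^*+ww^*+e_2e_2^*$ and $\xi_t=(C'+t)^{-1}e_1=(C+t)^{-1}e_1/(1+m)$. Then
\[
1=\int_0^\infty\ip{\xi_t}{C'\xi_t}\dd t=J+\int_0^\infty|\ip{e_2}{\xi_t}|^2\dd t,
\]
and the last integral is positive because $C$ is not diagonal.

The left side of \eqref{eq:main} is at least $x^pT_{00}$. Also $c_s\ip w{Y^sw}\le c_s(K(x+1))^s\le(x+1)^s$.
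By \eqref{eq:top} and \eqref{eq:T00}, the left side exceeds the right side by at least
\begin{equation}\label{eq:excess}
x^{p-1}\Bigl[(1-s)^2\frac x{x+1}-J-2s\Lambda_x\Bigr]-(x+1)^s .
\end{equation}
Put $\eta=1-J$, $x_0=5/\eta$ and $x=x_0^{1/(1-\alpha)}$. Then $x\ge x_0$ and $x^{p-1}=x_0^{1/\alpha}\ge x_0$.
If $s<c_*(1-\alpha)$, then $s<c_*$ and $s\log x<c_*\log x_0$.
So for a small enough absolute $c_*$, the bracket in \eqref{eq:excess} is at least $\eta/2$ and $(x+1)^s\le2$.
The excess is then at least $\frac52-2>0$.
\end{proof}

\subsection{The loss is at most a constant factor}

Every $s$ omitted from \eqref{eq:range} is below $\frac12$, so the first coefficient in the next result is at most $4c_s$ there.

\begin{prop}[Bounds for all $\alpha\le1$]\label{prop:constant}
For $A,B\ge0$, $0<\alpha\le1$ and $0\le s<1$,
\[
\max\{L_\alpha,S_\alpha\}\le\frac{2c_s}{1-\alpha s}\Tr[A^{1-\alpha s}B^{\alpha s}].
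\]
For $\alpha<1$, also $\max\{L_\alpha,S_\alpha\}\le\frac2{1-\alpha}N_\alpha\bigl[\frac r{1+r}\bigr]$.
\end{prop}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:bounded}
\max\{L_\alpha,S_\alpha\}\le2N_\alpha[G],\qquad G(r)=\int_0^1pu^{p-1}\frac r{r+u}\dd u .
\end{equation}
Indeed, $r/(r+u)$ is at most $c_s(r/u)^s$, and for $u\le1$ it is also at most $u^{-1}r/(1+r)$.
Since $G$ is bounded and continuous, we may assume $A,B>0$.

Let $d_i(t)=1-(x_i+t)\ip{e_i}{R_te_i}$ and $\omega_t(x)=x^{p+1}/(x+t)^2$. The function $\omega_t$ is increasing because $p\ge1$.
Keeping only the diagonal terms of the second sum in \eqref{eq:kil}, we get
\begin{equation}\label{eq:diagonly}
E_\alpha\le\int_0^\infty\sum_i\omega_t(x_i)\bigl(1-(1-d_i(t))^2\bigr)\dd t
\le2\int_0^\infty\!\!\int_0^\infty\omega_t'(\tau)\sum_{i:\,x_i\ge\tau}d_i(t)\dd\tau\dd t .
\end{equation}
Let $\Pi_\tau=\sum_{x_i\ge\tau}P_i$, $X_\tau=\max(X,\tau)$ and $\widetilde R=(X_\tau+Y+t)^{-1}$.
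Then $\widetilde R\le R_t$ and $\widetilde R\le(Y+\tau+t)^{-1}$, so
\begin{align*}
\sum_{i:\,x_i\ge\tau}d_i(t)
&\le\Tr\bigl[\Pi_\tau(I-(X_\tau+t)\widetilde R)\bigr]
=\Tr[Y\widetilde R]-\Tr\bigl[(I-\Pi_\tau)(I-(\tau+t)\widetilde R)\bigr]\\
&\le\Tr\bigl[\Pi_\tau Y(Y+\tau+t)^{-1}\bigr]\le\Tr\bigl[\Pi_\tau Y(Y+\tau)^{-1}\bigr].
\end{align*}
Substitute this in \eqref{eq:diagonly} and use $\int_0^\infty\omega_t'(\tau)\dd t=p\tau^{p-1}$. The outcome is
\[
E_\alpha\le2\sum_{i,j}\mu_{ij}\int_0^{x_i}p\tau^{p-1}\frac{y_j}{y_j+\tau}\dd\tau=2N_\alpha[G].
\]
Now \eqref{eq:common} gives \eqref{eq:bounded}.
\end{proof}

\section{Two consequences}\label{sec:consequences}

\subsection{Random coding}

Let $z\mapsto\rho_z=\sum_ia_{z,i}P_{z,i}$ be a classical-quantum channel with finite input alphabet and finite output dimension, and let $\pi$ be an input distribution.
Fix $\frac12<\alpha<1$ and $s=\frac{1-\alpha}\alpha$, and write $\bar Y=\sum_z\pi(z)\rho_z^\alpha=\sum_j\bar y_j\bar Q_j$.
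The numbers
\[
\frac{\pi(z)\,a_{z,i}^\alpha\,\bar y_j^{\,s}\Tr[P_{z,i}\bar Q_j]}{\Tr\bar Y^{1/\alpha}}
\]
form a probability distribution on triples $(z,i,j)$. Let $\Xi=\log(\bar y_j/a_{z,i}^\alpha)$ under this distribution.

Draw $M\ge2$ codewords independently from $\pi^{\otimes n}$, with output states $\rho_{(1)},\dots,\rho_{(M)}$.
Decode with the measurement $\D\log[\sum_{m'}\rho_{(m')}^\alpha](\rho_{(m)}^\alpha)$ of \cite{CLpacking}, and let $\varepsilon_n$ be the average error.
The bound conjectured by Burnashev and Holevo \cite{BH} and proved in \cite{CLpacking} reads, with the coefficient of \cite{CL},
$\varepsilon_n\le c_s(M-1)^s(\Tr\bar Y^{1/\alpha})^n$.

\begin{coro}[A polynomial gain]\label{cor:coding}
If $\Xi$ is not almost surely constant, there is a constant $C$, independent of $n$ and $M$, such that
\[
\varepsilon_n\le\min\Bigl\{c_s,\frac C{\sqrt n}\Bigr\}(M-1)^s\bigl(\Tr\bar Y^{1/\alpha}\bigr)^n .
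\]
\end{coro}

\begin{proof}
The error for message $m$ is $L_\alpha$ with $A=\rho_{(m)}$ and $Y=\sum_{m'\ne m}\rho_{(m')}^\alpha$.
Theorem~\ref{thm:refined} bounds it by $\sum_{a_i>0}a_i\Tr[P_iF(Y/a_i^\alpha)]$.
This is concave in $Y$, since $F$ is operator concave. The matrix $Y$ is independent of $A$ and has mean $(M-1)\bar Y^{\otimes n}$.
Put $\chi(\xi)=F(e^\xi)/(c_se^{s\xi})$ and let $\Xi_k$ be independent copies of $\Xi$. Jensen's inequality and $1-\alpha s=\alpha$ give
\[
\varepsilon_n\le c_s(M-1)^s\bigl(\Tr\bar Y^{1/\alpha}\bigr)^n\,\E\chi\bigl(\log(M-1)+\Xi_1+\dots+\Xi_n\bigr).
\]
By Lemma~\ref{lem:F}, $\chi\le1$ and $\chi$ decays exponentially in $|\xi|$.
By the Kolmogorov--Rogozin inequality \cite{Rogozin}, a sum of $n$ nonconstant i.i.d.\ variables lies in any unit interval with probability $O(n^{-1/2})$, uniformly in the interval.
Summing over unit intervals completes the proof.
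\end{proof}

For classical channels, prefactors of this order and smaller are known \cite{AW}. We do not claim that $n^{-1/2}$ is the exact order for a given quantum channel.

\subsection{Separable Hilbert spaces}

\begin{remark}
When $0<\alpha s<1$, Theorem~\ref{thm:main} extends to trace-class $A\ge0$ and self-adjoint $B\ge0$, with the quotients and the mixed trace interpreted as in \cite[Section~5]{CL}.
The three approximations made there are finite-rank compression of $B$, spectral truncation of $A$, and $B\mapsto\min(B,N)$.
The left sides are lower semicontinuous along them by the arguments of that section, which do not involve $s$ or the restriction $\alpha\ge\frac12$.
The trace $\Tr[A^{1-\alpha s}B^{\alpha s}]$ converges along the first because $A$ then has finite rank, and along the other two by monotone convergence.
\end{remark}

\appendix

\section{Proof of the weighted determinant estimate}\label{app:det}

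For $w=1$, Lemma~\ref{lem:det} is equivalent to
\begin{equation}\label{eq:logdet}
\log\det(X+Y)\ge\sum_{i,j}\mu_{ij}\log(x_i+y_j).
\end{equation}
This follows from $\log m=\int_0^\infty(e^{-u}-e^{-um})\dd u/u$ and the Golden--Thompson inequality
$\Tr e^{-u(X+Y)}\le\Tr[e^{-uX}e^{-uY}]$ \cite[Chapter~IX]{Bhatia}.

For general $w$ we use a truncation device of Liu and Cheng \cite{LC}, which also entered the proof of Proposition~\ref{prop:constant}.
The matrix $w(X)$ is a nonnegative combination of the projections $\Pi_\tau=\sum_{x_i\ge\tau}P_i$ with $\tau>0$, so it suffices to treat $w(X)=\Pi_\tau$.
Let $X_\tau=\max(X,\tau)$. Then
\[
\Pi_\tau X=X_\tau-\tau(I-\Pi_\tau)\ge0,\qquad X_\tau\ge X,\qquad X_\tau\ge\tau .
\]
Consequently, for $0\le z\le1$,
\begin{align*}
\Tr\bigl[\Pi_\tau X(Y+zX)^{-1}\bigr]
&\ge\Tr\bigl[\Pi_\tau X(Y+zX_\tau)^{-1}\bigr]\\
&\ge\Tr\bigl[X_\tau(Y+zX_\tau)^{-1}\bigr]-\tau\Tr\bigl[(I-\Pi_\tau)(Y+z\tau)^{-1}\bigr].
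\end{align*}
Integrate over $z$. By \eqref{eq:logdet} for $X_\tau$, the first term contributes at least $\sum_{i,j}\mu_{ij}\log(1+\max\{x_i,\tau\}/y_j)$.
The second removes exactly the terms with $x_i<\tau$. This proves Lemma~\ref{lem:det}.

\section{Proof of the endpoint derivative estimate}\label{app:endpoint}

We need Furuta's inequality \cite{Furuta}: if $N\ge C\ge0$, $a,b\ge0$, $q\ge1$ and $(1+a)q\ge a+b$, then
\begin{equation}\label{eq:furuta}
(N^{a/2}C^bN^{a/2})^{1/q}\le N^{(a+b)/q}.
\end{equation}
Its combination with antisymmetric tensor powers follows the method of Ando and Hiai \cite{AH}.

\begin{proof}[Proof of Lemma~\ref{lem:endpoint}]
Put $G=X^{-1/2}YX^{-1/2}$ and $M=X^{1/2}Y^{\sigma-1}X^{1/2}$. We must show that
$\ip{X^\sigma}{\mathcal D(X^\sigma)}\ge\Tr[X^\sigma M]$, where $\mathcal D=\sigma^{-1}\D_\sigma[G]$ is a positive definite superoperator.

In an eigenbasis of $G$ with eigenvalues $g_i$, the inverse $\mathcal D^{-1}$ multiplies the $(i,j)$ entry by $\sigma(g_i-g_j)/(g_i^\sigma-g_j^\sigma)$, read as $g_i^{1-\sigma}$ when $g_i=g_j$.
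This is the average of $u^{1/\sigma-1}$ over the interval between $g_i^\sigma$ and $g_j^\sigma$.
That function is convex for $\sigma\le\frac12$, so the average is at most $(g_i^{1-\sigma}+g_j^{1-\sigma})/2$. Therefore
\[
\ip{X^\sigma}{\mathcal D(X^\sigma)}\ge2\Tr[X^\sigma M]-\ip M{\mathcal D^{-1}(M)}\ge2\Tr[X^\sigma M]-\Tr[MG^{1-\sigma}M].
\]
It remains to prove
\begin{equation}\label{eq:maj}
\Tr[MG^{1-\sigma}M]\le\Tr[M^{1/2}X^\sigma M^{1/2}].
\end{equation}

We first compare the operator norms of these two matrices. Both are homogeneous of degree $\sigma-1$ in $Y$.
So, with $N=M^{-1}=X^{-1/2}Y^{1-\sigma}X^{-1/2}$, it is enough to show that $X^\sigma\le N$ implies $G^{1-\sigma}\le N^2$.
The hypothesis says $X^{1+\sigma}\le Y^{1-\sigma}$. Since $\delta=(1-2\sigma)/(1-\sigma)$ lies in $[0,1]$, the L\"owner--Heinz inequality gives $Y^{2\sigma-1}\le X^{-(1+\sigma)\delta}$. Hence
\[
G=NX^{1/2}Y^{2\sigma-1}X^{1/2}N\le N(X^\sigma)^bN,\qquad b=\frac{2\sigma}{1-\sigma}.
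\]
Raise this to the power $1-\sigma$, and apply \eqref{eq:furuta} with $C=X^\sigma$, $a=2$ and $q=1/(1-\sigma)$.
Here $a+b=2q\le3q$, so $G^{1-\sigma}\le N^2$ as required.

Apply the norm inequality to $\wedge^kX$ and $\wedge^kY$ for every $k$.
It shows that $MG^{1-\sigma}M$ is weakly log-majorized by $M^{1/2}X^\sigma M^{1/2}$, and this implies \eqref{eq:maj}.
\end{proof}

\section{Proof of the mixing-law estimates}\label{app:mixing}

The variable $\Omega=UV$ has mean $\beta$ and density
\[
\nu(\omega)=\theta+(1-\theta)\beta\int_\omega^1v^{\beta-2}\dd v
=\frac{(1-\theta)\beta}{1-\beta}\,\omega^{\beta-1}+\frac{2\beta^2}{1-\beta},\qquad0<\omega<1 .
\]
The beta density $\nu_*(\omega)=\frac{\sin\pi\beta}\pi\omega^{\beta-1}(1-\omega)^{-\beta}$ also has mean $\beta$.
The function $\omega^{1-\beta}(\nu_*(\omega)-\nu(\omega))$ is strictly convex, and $\nu_*-\nu$ has integral zero.
Thus $\{\nu_*<\nu\}$ is a nonempty interval $(\omega_1,\omega_2)$.

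Given a continuous convex $\phi$ on $[0,1]$, let $\phi_0$ be the affine function that agrees with it at $\omega_1$ and $\omega_2$.
Then $(\phi-\phi_0)(\nu_*-\nu)\ge0$ and $\int_0^1\phi_0\,(\nu_*-\nu)=0$, so $\E\phi(\Omega)\le\int_0^1\phi\,\nu_*$.
Choose $\phi(\omega)=(1-\omega+\omega r/K)^{-1}$. The substitution $t=\omega/(1-\omega)$ gives
\[
\int_0^1\phi\,\nu_*=\frac{\sin\pi\beta}\pi\int_0^\infty\frac{t^{\beta-1}}{1+tr/K}\dd t=(r/K)^{-\beta}.
\]
Multiplying by $\beta r/K$ proves \eqref{eq:mix}, because $\beta(r/K)^s=c_sr^s$.

Conditioning on $V$ shows that \eqref{eq:ell} holds with
\begin{align*}
\ell(\omega)&=\theta\omega h(\omega)+(1-\theta)\beta\,\omega\int_\omega^1v^{\beta-2}h(\omega/v)\dd v\\
&=\theta\omega h(\omega)+(1-\theta)\beta\,\omega^\beta\int_\omega^1u^{-\beta}h(u)\dd u .
\end{align*}
This function is bounded and nonnegative. Since $h'\ge0$ and $\theta\ge\beta$,
\[
\ell'(\omega)\ge\bigl(\theta-(1-\theta)\beta\bigr)h(\omega)\ge0,
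\]
which completes the proof of Lemma~\ref{lem:mixing}.

\begin{thebibliography}{99}

\bibitem{AW} Y.~Altu\u g and A.~B.~Wagner, \emph{Refinement of the random coding bound}, IEEE Trans. Inform. Theory \textbf{60} (2014).

\bibitem{AH} T.~Ando and F.~Hiai, \emph{Log majorization and complementary Golden--Thompson type inequalities}, Linear Algebra Appl. \textbf{197/198} (1994).

\bibitem{BHT} S.~Beigi, C.~Hirche and M.~Tomamichel, \emph{Some properties and applications of the new quantum $f$-divergences}, arXiv:2501.03799.

\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{BH} M.~V.~Burnashev and A.~S.~Holevo, \emph{On reliability function of quantum communication channel}, arXiv:quant-ph/9703013.

\bibitem{CLpacking} H.-C.~Cheng and P.-C.~Liu, \emph{Error exponents for quantum packing problems via an operator layer cake theorem}, arXiv:2507.06232.

\bibitem{CLmultiple} H.-C.~Cheng and P.-C.~Liu, \emph{Multiple quantum hypothesis testing: one-shot pairwise bounds and sharp asymptotics}, arXiv:2606.06246.

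\bibitem{CL} H.-C.~Cheng and P.-C.~Liu, \emph{Sharp tilting inequalities}, arXiv:2610.39598.

\bibitem{Furuta} T.~Furuta, \emph{$A\ge B\ge0$ assures $(B^rA^pB^r)^{1/q}\ge B^{(p+2r)/q}$ for $r\ge0$, $p\ge0$, $q\ge1$ with $(1+2r)q\ge p+2r$}, Proc. Amer. Math. Soc. \textbf{101} (1987).

\bibitem{LC} P.-C.~Liu and H.-C.~Cheng, \emph{On Araki-type trace inequalities}, arXiv:2507.05242.

\bibitem{NS} M.~Nussbaum and A.~Szko\l a, \emph{The Chernoff lower bound for symmetric quantum hypothesis testing}, Ann. Statist. \textbf{37} (2009).

\bibitem{Prekopa} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973).

\bibitem{Rogozin} B.~A.~Rogozin, \emph{An estimate for concentration functions}, Theory Probab. Appl. \textbf{6} (1961).

\end{thebibliography}

\end{document}
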